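\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,esint,cite}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title[Well-posedness of the thin film Muskat problem]{Well-posedness of the thin film Muskat problem up to dry-out via a Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
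The thin film Muskat problem is shown to be well-posed in the class of bounded weak solutions as long as the total height of the two fluids stays positive, each layer being allowed to vanish. The result holds on a flat torus of any dimension, for all densities and viscosities, and for H\"older continuous initial conditions. Moreover, an initially positive layer cannot rupture before the total height vanishes. For equal viscosities and a small density contrast, this yields global well-posedness for large data.
\end{abstract}

\maketitle

\section{Introduction}

Two thin layers of immiscible fluids, lying one above the other in a porous medium and driven by gravity, have normalized heights $f$ and $g$ which solve
\begin{subequations}\label{tfm}
\begin{align}
\partial_t f&=\dv(f\nabla p)\,, & p&:=f+\beta g\,,\\
\partial_t g&=\dv(g\nabla q)\,, & q&:=\gamma f+g\,,
\end{align}
in $(0,\infty)\times\Omega$, with non-negative initial conditions
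\begin{equation}
(f,g)(0)=u^{in}=(f^{in},g^{in})\,.
\end{equation}
\end{subequations}
Here $\beta>0$, $\gamma>0$, $\kappa:=1-\beta\gamma>0$, and $\Omega$ is a flat torus of dimension $d\ge1$. By even reflection, this includes homogeneous Neumann conditions on an interval or a box. The usual form of the thin film Muskat problem \cite{EMM,LM1}, with parameters $R$ and $\mu$, is turned into \eqref{tfm} by multiplying the two heights by $1+R$ and $\mu R$. Then $\beta=1/\mu$, $\gamma=\mu R/(1+R)$, and $\kappa=1/(1+R)$ is the relative density contrast. The system \eqref{tfm} is also the sharp interface model of seawater intrusion in an unconfined aquifer \cite{JM}, and the two-species Busenberg--Travis system. We write $u=(f,g)$ and
\[
M(u):=\begin{pmatrix} f&\beta f\\ \gamma g& g\end{pmatrix},\qquad S:=\begin{pmatrix}\gamma&\beta\gamma\\ \beta\gamma&\beta\end{pmatrix},
\]
so that $\partial_tu=\dv(M(u)\nabla u)$. As in \cite{LM1,LM2}, the matrix $S$ is positive definite and $SM$ is symmetric, with
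\begin{equation}\label{SM}
SM(u)\xi\cdot\xi=\gamma f(\xi_1+\beta\xi_2)^2+\beta g(\gamma\xi_1+\xi_2)^2 .
\end{equation}
A \emph{bounded weak solution} on $[0,T]$ is a bounded distributional solution with non-negative components which lies in $L_2((0,T),H^1)\cap C([0,T],L_2)$.

Global weak solutions are constructed in \cite{AIJM,ELM,LM0}. Lauren\c{c}ot and Matioc obtained bounded ones from an infinite family of Liapunov functionals, first for $d=1$ \cite{LM1} and then in all dimensions \cite{LM2}. Much less is known about uniqueness. When both heights are positive, there is a local classical solution \cite{EMM}, and bounded weak solutions coincide with it during its lifetime \cite{LM3}. The results of \cite{CLR,GHJ} concern variants with additional non-degenerate diffusion. None of these results applies when a layer vanishes somewhere, although this is the typical situation in applications: a salt wedge ends at a free boundary, beyond which there is only fresh water. For the related system with $\kappa=0$ and external drifts, uniqueness actually fails \cite{CJSY}.

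The purpose of this paper is to prove that the vanishing of one layer is no obstacle to well-posedness. The only possible obstacle is \emph{dry-out}, by which we mean that both layers vanish at the same point.

\begin{theorem}\label{T1}
Let $u^{in}$ be H\"older continuous with non-negative components and $f^{in}+g^{in}>0$ in $\Omega$. There are $T^*\in(0,\infty]$ and a function $u=(f,g)$ on $[0,T^*)\times\Omega$ with the following properties.
\begin{itemize}
\item[(p1)] For each $T<T^*$, $u$ is a H\"older continuous bounded weak solution to \eqref{tfm} on $[0,T]$, and $f+g>0$. If $T^*<\infty$, then $\liminf_{t\to T^*}\min_\Omega(f+g)(t)=0$.
\item[(p2)] Every bounded weak solution to \eqref{tfm} on an interval $[0,T]$, $T<T^*$, coincides with $u$.
\item[(p3)] If $g^{in}>0$ in $\Omega$, then $g>0$ in $[0,T^*)\times\Omega$, and the same holds for $f$. In particular, for positive data, $u$ is a smooth positive solution on the whole interval $(0,T^*)$.
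\end{itemize}
\end{theorem}

No assumption is made on the shape of the sets $\{f^{in}=0\}$ and $\{g^{in}=0\}$. In (p2), the competing solution is not required to be continuous or to have a positive total height.

Uniqueness comes with a Lipschitz estimate. For $K\ge1$ and $\alpha\in(0,1)$, let $\mathcal I(K,\alpha)$ be the set of non-negative data with $\|u^{in}\|_{C^\alpha}\le K$ and $f^{in}+g^{in}\ge1/K$. Let $\mathcal S(K,\alpha,T)$ be the set of bounded weak solutions on $[0,T]$ which satisfy the same two bounds on $[0,T]\times\Omega$, the H\"older norm being the parabolic one.

\begin{theorem}\label{T2}
There is $C=C(\Omega,\beta,\gamma,K,\alpha)$ such that, if $u_1,u_2\in\mathcal S(K,\alpha,T)$ and $\int_\Omega(u_1-u_2)(0)=0$, then
\[
\|(u_1-u_2)(t)\|_{H^{-1}}\le Ce^{Ct}\|(u_1-u_2)(0)\|_{H^{-1}}\,,\qquad t\in[0,T]\,.
\]
\end{theorem}

We can also exclude dry-out in the regime of seawater intrusion, where the viscosities are equal and the densities are close.

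\begin{theorem}\label{T3}
Given $K$ and $\alpha$, there is $\kappa_0=\kappa_0(\Omega,K,\alpha)>0$ with the following property. If $\beta=1$ or $\gamma=1$, if $\kappa\le\kappa_0$, and if $u^{in}\in\mathcal I(K,\alpha)$, then $T^*=\infty$. Thus \eqref{tfm} has exactly one global bounded weak solution.
\end{theorem}

The constant $\kappa_0$ is not explicit. We do not decide whether $T^*$ can be finite for other parameters, and we treat neither data with dry regions nor curved boundaries.

\medskip

Let us explain the difficulty. In a region where $f$ is positive, the other height solves
\begin{equation}\label{drift}
\partial_tg=\tfrac\kappa2\Delta g^2+\dv(gb)\,,\qquad b:=\gamma\nabla p\,.
\end{equation}
Stability estimates in weak norms for \eqref{drift} rely on $\nabla b\in L_1((0,T),L_\infty)$, even for a prescribed drift; see for instance \cite{HKK}. Here $\nabla b$ behaves at best like a singular integral of $\nabla g$, and solutions to the porous medium equation need not be Lipschitz continuous when $d\ge2$. Our substitute for this bound is a Hardy inequality for densities transported by $b$. It expresses that a fluid particle meets the steep parts of $g$ only for a short time. We apply it to a vector potential of $u_1-u_2$, which is chosen so as to solve a local equation and is therefore not a gradient.

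The Hardy inequality is proved in section~\ref{sH} and Theorem~\ref{T2} in section~\ref{sS}. Section~\ref{sR} provides the auxiliary H\"older estimates which place bounded weak solutions in a class $\mathcal S$. Theorems~\ref{T1} and~\ref{T3} are proved in sections~\ref{sP} and~\ref{sG}, and two lemmas of a classical nature are postponed to the appendix.

Several tools are borrowed. The telescoping argument in Lemma~\ref{Lp} is that of \cite{Wa}, and section~\ref{ssH} uses Picone's inequality. Caccioppoli inequalities for relative entropies appear in \cite{BRZ}, and the use of a scalar subsolution for a strongly coupled system goes back at least to \cite{Wi}. Rescaling on two time scales and characteristic functions of the diffusion matrix are used in \cite{BGZ} for the SKT system.

\medskip

\paragraph{\textbf{Notation.}} Functions on $\Omega$ are identified with periodic functions on $\R^d$. We set $Q_r(t,x):=(t-r^2,t]\times B_r(x)$ and $\langle V\rangle_r(t,x):=\fint_{Q_r(t,x)}V$. The symbol $\iint$ denotes integration over $(0,T)\times\Omega$, and $[\cdot]_\alpha$ is the H\"older seminorm. Next, $(\curl Y)_{jk}:=\partial_kY_j-\partial_jY_k$, $(\Dv A)_j:=\sum_k\partial_kA_{jk}$, and $\cW:=L_2((0,T),H^1)\cap H^1((0,T),H^{-1})$. Expressions such as $g^{-s}\nabla g$ are zero on $\{g=0\}$.

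The eigenvalues $\lambda_-<\lambda_+$ of $M$ are simple on $[0,\infty)^2\setminus\{0\}$, and they are comparable to $\min\{f,g\}$ and $f+g$, respectively. By homogeneity, the unit eigenvectors form a uniformly well-conditioned basis.

Finally, $h(a|a^*):=a\ln(a/a^*)-a+a^*$ satisfies, for every $\tau>0$,
\begin{equation}\label{hin}
h(a|a^*)\le\frac{(a-a^*)^2}{a^*}\,,\qquad a\Big|\ln\frac a{a^*}\Big|\le C_\tau|a-a^*|\Big(1+\frac a{a^*}\Big)^\tau .
\end{equation}
For constant $u^*\in(0,\infty)^2$, every bounded weak solution obeys the local form of the entropy identity of \cite{ELM},
\begin{equation}\label{ent}
\partial_t\big[\gamma h(f|f^*)+\beta h(g|g^*)\big]+\gamma|\nabla p|^2+\beta\kappa|\nabla g|^2=\dv\Big(\gamma f\ln\frac f{f^*}\nabla p+\beta g\ln\frac g{g^*}\nabla q\Big).
\end{equation}
This follows from the chain rule in $\cW$ after regularizing the logarithm.

\section{A Hardy inequality along the drift}\label{sH}

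Throughout this section and the next, $C$ and $c$ are positive constants depending only on $\Omega,\beta,\gamma,K,\alpha$, and $T\le1$ is small in terms of these quantities. Given $u\in\mathcal S(K,\alpha,T)$, we set
\[
k(t):=t^{\alpha/4-1},\qquad \cN:=\{f\ge1/(4K)\}\,,\qquad \cN':=\{f\ge1/(2K)\}\,.
\]
The parabolic distance from $\cN'$ to the complement of $\cN$ is at least $c$.

\begin{proposition}\label{PH}
There is $\vartheta=\vartheta(d,\alpha)\in(0,1)$ such that, with $\nu:=\alpha\vartheta/(d+4)$, each $u\in\mathcal S(K,\alpha,T)$ admits a function $U\ge\sqrt k$ with the following properties.
\begin{itemize}
\item[(a)] $|\nabla u|\le CU$, and $UY\in L_2$ for every $Y\in\cW$ vanishing outside $\cN'$. For two such solutions, $|b_1-b_2|\le C\|u_1-u_2\|_\infty^{\vartheta/2}(U_1+U_2)$ in $\cN_1\cap\cN_2$.
\item[(b)] For each $\eps\in(0,1]$ there is a bounded vector field $b^\eps$ such that
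\[
|b-b^\eps|\le C\sqrt{g+\eps}\;U\quad\text{and}\quad|\nabla b^\eps|\le CU^2\quad\text{in }\cN .
\]
\item[(c)] Let $\eps\in(0,1]$ and $\hh\in L_1$. Let $Y\in\cW$ be a vector field vanishing outside $\cN'$, and assume that $Z:=|Y|^2$ satisfies
\begin{gather}
\partial_tZ=\dv(bZ+\Xi)+\mathfrak r\,,\qquad|\Xi|^2\le(g+\eps)^\nu Z\hh\,,\qquad|\mathfrak r|\le\hh\,,\label{H1}\\
U^2Z+g\big(|\dv Y|^2+|\curl Y|^2\big)+\eps|\nabla Y|^2\le\hh\,.\label{H2}
\end{gather}
Then, with constants independent of $\eps$,
\[
\iint U^2Z\le CT^cD\,,\qquad D:=\sup_t\int_\Omega Z+\iint\hh\,.
\]
\end{itemize}
\end{proposition}

\subsection{Preliminary estimates}

\begin{lemma}\label{LS}
There is $A=A(d,\alpha)\ge1$ with the following property. Let $t>0$, $m:=\min\{f,g\}(t,x)>0$, and $\varrho:=\min\{\sqrt t,(cm)^{2/\alpha}\}$. Then $u$ is smooth in $Q_{\varrho/2}(t,x)$, and there
\[
|\nabla u|\le Cm^{-A}t^{(\alpha-1)/2},\qquad[\nabla u]_\alpha\le Cm^{-A}t^{-1/2}.
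\]
\end{lemma}

\begin{proof}
In $Q_\varrho$ the system is uniformly parabolic with H\"older continuous coefficients, so Schauder theory gives smoothness. To track the constants, diagonalize $M_0:=M(u(t,x))$ and rescale time in each component. The estimate $[\nabla y]_\alpha\le C[F]_\alpha$ for $\partial_ty-\Delta y=\dv F$ then holds for $\partial_t-M_0\Delta$ with the constant $Cm^{-2}$. After rescaling $Q_\varrho$ to $Q_1$, the $C^\alpha$-norms of $u-u(t,x)$ and $M(u)-M_0$ are at most $C\varrho^\alpha\le Cc^2m^2$. The perturbation is thus absorbed for small $c$. Localization and interpolation cost a fixed power of $m^{-1}$, and hence $\|\nabla u\|_{C^\alpha(Q_{1/2})}\le Cm^{-A'}\varrho^\alpha$. It remains to scale back.
\end{proof}

We now fix $\vartheta:=\alpha/(8A)$ and $\sigma:=\alpha\nu/(4d)<1/8$, and define
\[
e:=|\nabla u|^2+g^{-\sigma}|\nabla g|^2,\qquad V:=|\nabla u|^2+g^{-1/2}|\nabla g|^2 .
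\]
Such densities are extended by zero outside $(0,T)$.

Let $a=a(f)$ be smooth and positive on $[0,\infty)$, with $a(f)=f^{-\gamma}$ for $f\ge1/(2K)$, and put $z:=ga$. The function $\gamma a+fa'$ vanishes unless $g\ge1/(2K)$. Since $q=\gamma p+\kappa g$, the chain rule gives
\begin{align*}
\partial_tz-b\cdot\nabla z&=\dv\big(\kappa g\nabla z+O(g^2|\nabla u|)\big)+O(g|\nabla u|^2)\,,\\
\partial_t(1/a)&=\dv\big(b/a+O(g|\nabla u|)\big)+O(|\nabla u|^2)\,.
\end{align*}
Consequently, if $\Phi=\Phi(z)$ is of class $C^2$ and $\Phi^\sharp:=|\Phi|+g|\Phi'|+g^2|\Phi''|$, then
\begin{align}
\partial_t\Phi-b\cdot\nabla\Phi&=\dv\big(\kappa g\nabla\Phi+O(g\Phi^\sharp|\nabla u|)\big)-\kappa g\Phi''|\nabla z|^2+O(\Phi^\sharp|\nabla u|^2)\,,\label{Z1}\\
\partial_t\frac\Phi a&=\dv\Big(\frac{\Phi b+\kappa g\nabla\Phi}a+O(g\Phi^\sharp|\nabla u|)\Big)-\frac{\kappa g\Phi''}a|\nabla z|^2+O(\Phi^\sharp|\nabla u|^2)\,.\label{Z2}
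\end{align}

\begin{lemma}\label{LM}
For every cylinder of radius $r\le1$,
\begin{equation}\label{Mor}
\int_{Q_r}V\le Cr^{d+\alpha/2}.
\end{equation}
Moreover, $\phi:=z^{1-\sigma}$ satisfies
\begin{equation}\label{phi}
\partial_t\phi-b\cdot\nabla\phi=\Delta v^2+\dv(vF)+e_*\,,
\end{equation}
where $v$ is comparable to $g^{1-\sigma/2}$, $|\nabla v|^2\le Ce$, $|F|\le C|\nabla u|$, and $ce-C|\nabla u|^2\le e_*\le Ce$.
\end{lemma}

\begin{proof}
We test \eqref{ent}, with $u^*=u(t,x)+r^\alpha(1,1)$, against the square of a cut-off function in space. By \eqref{hin}, this gives $\int_{Q_r}|\nabla u|^2\le Cr^{d+\alpha}$. We next test \eqref{Z2}, with $\Phi=(z+\eta)^{1/2}$, in the same way. The flux is $O(|\nabla u|)$ and the oscillation of $\Phi/a$ is $O(r^{\alpha/2})$. Hence $\int_{Q_r}g(z+\eta)^{-3/2}|\nabla z|^2\le Cr^{d+\alpha/2}$, and \eqref{Mor} follows as $\eta\to0$.

We may now let $\eta\to0$ in \eqref{Z1} with $\Phi=(z+\eta)^{1-\sigma}$. This gives \eqref{phi} with $v^2:=\kappa(1-\sigma)z^{2-\sigma}/((2-\sigma)a)$.
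\end{proof}

\subsection{A decomposition of the drift}

In this subsection $r$ and $\rho$ are dyadic numbers, and $r_*=r_*(t)$ is the largest one not exceeding $\sqrt t/8$. Fix $\zeta\in C_c^\infty((-1,0)\times B_1)$, even in space and with unit integral, and set $b_r(t,x):=\int\zeta(s,y)b(t+r^2s,x+ry)\,\mathrm ds\,\mathrm dy$. Then $b=\sum_{r\le r_*}\xi_r$ a.e., where $\xi_{r_*}:=b_{r_*}$ and $\xi_r:=b_r-b_{2r}$ for $r<r_*$. Let
\[
s_r(t,x):=\sup_{B_r(x)}\big(|\xi_r(t)|+r|\nabla\xi_r(t)|\big).
\]

\begin{lemma}\label{Lp}
For $r\le r_*$,
\begin{equation}\label{sr}
s_r\le Cr^2t^{(\alpha-3)/2}+C\sum_{r\le\rho\le\sqrt t}\Big(\frac r\rho\Big)^2\langle g|\nabla u|\rangle_\rho\,,
\end{equation}
and the sum can be omitted if $r=r_*$.
\end{lemma}

\begin{proof}
The case $r=r_*$ follows from the H\"older continuity of $p$. For the others, we use
\[
\partial_tp=\tfrac12\Delta p^2+\dv G\,,\qquad G:=\beta g\nabla(q-p)\,,\qquad p\ge c\,.
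\]
For $\rho\le\sqrt t$, let $p_\rho$ solve $\partial_tp_\rho=\frac12\Delta p_\rho^2$ in $Q_\rho=Q_\rho(t,x)$, with $p_\rho=p$ on the parabolic boundary. It takes values in the range of $p$ on $Q_\rho$, and it satisfies scale-invariant interior estimates of all orders \cite{LSU}. With $\mathsf a:=(p+p_\rho)/2$,
\[
\partial_t(p-p_\rho)=\Delta\big(\mathsf a(p-p_\rho)\big)+\dv G\,.
\]
Let $\psi$ solve $\partial_t\psi+\mathsf a\Delta\psi=\operatorname{sign}(p-p_\rho)$ with zero lateral and terminal values. The oscillation of $\mathsf a$ is at most $CT^{\alpha/2}$. By perturbation of the $W^{2,1}_{d+3}$-estimate for the heat equation, $\|\nabla\psi\|_\infty\le C\rho$. Testing with $\psi$ gives
\begin{equation}\label{comp}
\langle|p-p_\rho|\rangle_\rho\le C\rho\langle|G|\rangle_\rho\,.
\end{equation}
The difference $p_{\rho/2}-p_\rho$ solves a homogeneous linear equation whose coefficient is smooth inside $Q_{\rho/2}$ at scale $\rho$. By \eqref{comp}, its derivatives $\nabla^3$ and $\partial_t\nabla$ are bounded by $C\rho^{-2}\langle|G|\rangle_\rho$ in $Q_{\rho/4}$. Those of $p_{8r_*}$ are bounded by $Ct^{(\alpha-3)/2}$ in $Q_{4r_*}$. Summing, we see that in $Q_{4r}$ the field $\nabla p_{8r}$ differs from an affine function of $x$ by at most the right-hand side of \eqref{sr}. The kernel defining $\xi_r$ annihilates affine functions of $x$. Finally, $p-p_{8r}$ contributes at most $C\langle|G|\rangle_{8r}$ to $s_r$, by \eqref{comp}.
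\end{proof}

We introduce
\[
e_\rho(t,x):=\langle e\rangle_\rho(t,x)+\frac1\rho\int_0^\rho\fint_{B_s(x)}e(t)\,\mathrm ds\,,\qquad U_r^2:=k+\sum_{r\le\rho\le\sqrt t}\Big(\frac r\rho\Big)^{1/2}e_\rho\,.
\]

\begin{lemma}
Almost everywhere in $\cN$,
\begin{equation}\label{sr2}
s_r\le Cr^{2\vartheta}U_r\qquad\text{and}\qquad s_r\le Cr^{\sigma\vartheta}(v+rU_r)U_r\,.
\end{equation}
\end{lemma}

\begin{proof}
The first term in \eqref{sr} is at most $Cr^{\alpha/2}\min\{\sqrt k,rk\}$, so it satisfies both bounds. We may thus assume that $r<r_*$.

If $g(t,x)>r^{2\vartheta}$, then $8r\le\varrho$ in Lemma~\ref{LS}, since $T$ is small. That lemma gives $s_r\le Cg^{-A}r^\alpha t^{-1/2}\le Cgr^{\alpha/4}\sqrt k$, which implies \eqref{sr2}.

If $g(t,x)\le r^{2\vartheta}$, then $g\le C\rho^{2\vartheta}$ in $Q_\rho$ for $\rho\ge r$. Hence $\langle g|\nabla u|\rangle_\rho\le C\rho^{2\vartheta}\sqrt{e_\rho}$. Since $\sqrt{e_\rho}\le(\rho/r)^{1/4}U_r$, the first bound follows from \eqref{sr}. For the second, let $\bar g(\tau)$ be a smooth weighted mean of $g(\tau)$ on $B_\rho(x)$. For $t-\rho^2\le\tau\le t$, the equation for $g$ and integration along rays give
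\[
|\bar g(\tau)-\bar g(t)|\le C\rho\langle g|\nabla u|\rangle_\rho\,,\qquad|\bar g(t)-g(t,x)|\le C\int_0^\rho\fint_{B_s(x)}|\nabla g(t)|\,\mathrm ds\,.
\]
In $Q_\rho$ we have $g\le C\rho^{\sigma\vartheta}v$ and $|\nabla g|+g|\nabla u|\le C\rho^{\sigma\vartheta}\sqrt e$. Poincar\'e's inequality therefore yields $\langle g^2\rangle_\rho^{1/2}\le C\rho^{\sigma\vartheta}(v(t,x)+\rho\sqrt{e_\rho})$. We insert $\langle g|\nabla u|\rangle_\rho\le\langle g^2\rangle_\rho^{1/2}\sqrt{e_\rho}$ in \eqref{sr} and sum the geometric series.
\end{proof}

We can now define
\[
U^2:=k+T^{\sigma\vartheta/2}e+\sum_{r\le r_*}r^{\sigma\vartheta}U_r^2+|\nabla u|^2\mathbf 1_{\cN^c}\,.
\]
For a given $Z\ge0$ vanishing outside $\cN'$ and any $W\ge0$, we set
\[
\|W\|_*:=\sup_{\ell>0,\ 0\le s\le\ell^2}\iint Z(t,x)\fint_{B_\ell(x)}W(t-s,y)\,\mathrm dy\,\mathrm dx\,\mathrm dt\,.
\]
This quantity dominates $\iint WZ$. It also dominates $\iint(\eta*W)Z$ for any radially decreasing kernel $\eta$ of unit mass. The composition of two shifted averages of radii $\ell$ and $\ell'$ is at most $2^d$ times a shifted average of radius $\ell+\ell'$, so that $\|e_\rho\|_*\le C\|e\|_*$. The last term in $U^2$ contributes only for $\ell\ge c$, and its integral is at most $CT^c$ by \eqref{Mor}. Hence
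\begin{equation}\label{Ustar}
\|U^2\|_*\le CT^c\Big(\|e\|_*+\sup_t\int_\Omega Z\Big).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{PH}~(a) and (b)]
By \eqref{sr2}, $s_r\le Cr^\vartheta U$ in $\cN$, and so $|b|\le CU$. In $\cN$ we also have $|\nabla g|^2\le t^{\sigma\vartheta}e$ if $g\le t^\vartheta$, and $|\nabla g|^2\le Ck$ otherwise, by Lemma~\ref{LS}. Thus $|\nabla u|\le CU$ everywhere. The square integrability of $UY$ follows from \eqref{Mor}, \eqref{Ustar}, and Lemma~\ref{A2}.

The sum $\sum_{r\ge\ell}\xi_r$ is linear in $p$ and bounded by $C\|p\|_\infty/\ell$. Therefore
\[
|b_1-b_2|\le C\ell^\vartheta(U_1+U_2)+C\|u_1-u_2\|_\infty/\ell\,,
\]
and the choice $\ell=\|u_1-u_2\|_\infty^{1/2}$ completes the proof of (a). Splitting the sum at $r=|x-y|$, we also obtain
\begin{equation}\label{two}
|b(t,x)-b(t,y)|\le C\min\{1,|x-y|\}^\vartheta\big(U(t,x)+U(t,y)\big)\,,\qquad(t,x)\in\cN' .
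\end{equation}
If $(t,y)\notin\cN$, this is trivial because $|x-y|\ge c$.

We turn to (b). Fix $t$ and $r$, and write the second bound in \eqref{sr2} as $s_r\le(\tilde v+r\tilde U)\tilde U$, with $\tilde v:=r^{\sigma\vartheta/2}v$ and $\tilde U:=Cr^{\sigma\vartheta/2}U_r$. Take a partition of unity $(\chi_j)$ with bounded overlap, supports of diameter at most $r$, and $|\nabla\chi_j|\le C/r$. Let $m_j$ be the supremum of $|\xi_r|+r|\nabla\xi_r|$ on the support of $\chi_j$, so that $m_j\le s_r$ there. Discarding the indices with $m_j=0$, we put
\[
\theta_j:=\min\big\{1,\tilde v/\sqrt{rm_j}\big\}\,,\qquad\xi_r':=\sum_j\theta_j\chi_j\xi_r\,,\qquad\xi_r'':=\xi_r-\xi_r'\,.
\]
Consider a point of $\cN$ in the support of $\chi_j$. If $\tilde v^2<rm_j$, then $m_j\le\sqrt{rm_j}\,\tilde U+r\tilde U^2$, whence $\sqrt{m_j/r}\le2\tilde U$. If $\tilde v^2\ge rm_j$, then $m_j\le2\tilde v\tilde U$, as one sees by distinguishing whether $r\tilde U\le\tilde v$ or not; moreover $\theta_j=1$ and $\nabla\theta_j=0$ a.e.\ on this set. Altogether,
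\[
|\xi_r'|\le2\tilde v\tilde U\le Cr^{\sigma\vartheta/2}vU\,,\qquad|\nabla\xi_r''|\le C(\tilde U^2+|\nabla\tilde v|^2)\le Cr^{\sigma\vartheta}(U_r^2+e)\,.
\]
Let $b^\eps$ be the sum of the $\xi_r''$ with $r^\vartheta\ge\sqrt\eps$. It is bounded, since $|\xi_r''|\le|\xi_r|\le C/r$. The remaining scales contribute at most $C\sqrt\eps\,U$ to $b$. As $v\le C\sqrt g$, (b) follows.
\end{proof}

\subsection{Proof of Proposition~\ref{PH}~(c)}\label{ssH}

Lemma~\ref{A2}, applied with $C\hh/\eps$ in place of $\hh$, gives
\begin{equation}\label{crude}
\|V\|_*\le CD/\eps\,.
\end{equation}
In particular $X:=\|e\|_*$ is finite. With the exponent $c$ of \eqref{Ustar}, we shall prove that
\begin{equation}\label{goal}
X\le C\cR\,,\qquad\cR:=(X+D)^{1/2}(T^cX+D)^{1/2}.
\end{equation}
For small $T$ this implies $X\le CD$, and (c) then follows from \eqref{Ustar}. Note that $D$ and $\|U^2\|_*$ are both at most $C(T^cX+D)$.

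For $r\in(0,1]$, let $\eta_r$ be the kernel of $(1-r^2\Delta)^{-1}$ on $\R^d$, and let $\eta_0$ be the Dirac mass. The kernel $\eta_r$ is positive and radially decreasing, it has unit mass, and $|y|^d\eta_r(y)\le Ce^{-|y|/2}$. The function $|y||\nabla\eta_1(y)|$ has a radially decreasing integrable majorant.

Testing \eqref{H1} with a function $\psi$ gives
\begin{equation}\label{mult}
\Big|\iint(\partial_t\psi-b\cdot\nabla\psi)Z\Big|\le3\|\psi\|_\infty D+D^{1/2}\Big(\iint(g+\eps)^\nu|\nabla\psi|^2Z\Big)^{1/2}.
\end{equation}
We use this with $\psi=\eta_r*\phi$, $r\in[0,1]$. To justify this choice and the integrations by parts below, one first mollifies \eqref{phi} in space. By \eqref{Mor} and Lemma~\ref{A2}, the resulting expressions are continuous in $Y\in\cW$, uniformly in the mollification parameter. They therefore converge, by density of smooth fields in $\cW$.

\medskip
\noindent\textsl{Step 1: the gradient of the multiplier.} We claim that
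\begin{equation}\label{L}
\iint Z(x)\int\eta_r(x-y)\big(g(y)+|x-y|+\eps\big)^{\alpha\nu}|\nabla\phi(y)|^2\,\mathrm dy\le C(X+D)\,.
\end{equation}
Recall that $\alpha\nu=4d\sigma$ and $|\nabla\phi|^2\le C(g^{-2\sigma}|\nabla g|^2+|\nabla u|^2)$. Thus $g^{\alpha\nu}|\nabla\phi|^2\le Ce$. Distinguishing whether $g\ge s^{4d}$ or not, we also find
\[
s^{\alpha\nu}|\nabla\phi|^2\le Ce+Cs^dV\,,\qquad s>0\,.
\]
For $s=\eps$, the last term contributes at most $CD$ by \eqref{crude}. For $s=|x-y|$, it contributes at most $CD\iint V\le CD$. This proves \eqref{L}.

Since $g(x)\le g(y)+C|x-y|^\alpha$, it follows from \eqref{L} and Jensen's inequality that the right-hand side of \eqref{mult} is at most $C\cR$. By \eqref{two} and \eqref{L}, the same bound holds for the integral against $Z$ of the commutator $\int\eta_r(x-y)(b(y)-b(x))\cdot\nabla\phi(y)\,\mathrm dy$. Hence \eqref{phi} gives
\begin{equation}\label{key}
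c\iint(\eta_r*e)Z+\iint Z\Delta(\eta_r*v^2)+\iint Z\,\eta_r*\dv(vF)\le C\cR\,.
\end{equation}

\noindent\textsl{Step 2: the divergence term.} Set $X_0:=\iint eZ\le X$. We apply the identity
\begin{equation}\label{dc}
\|\nabla y\|_2^2=\|\dv y\|_2^2+\tfrac12\|\curl y\|_2^2
\end{equation}
to $y=vY$. Using \eqref{H2} and $v^2\le Cg$, we get
\begin{equation}\label{vY}
\iint\big(|\nabla(vY)|^2+v^2|\nabla Y|^2\big)\le C(X_0+D)\,.
\end{equation}
Now write
\[
\eta_r*\dv(vF)(x)=v(x)\dv(\eta_r*F)(x)+\int\nabla\eta_r(x-y)\cdot F(y)\,(v(y)-v(x))\,\mathrm dy\,,
\]
the last term being absent for $r=0$. The first term contributes at most $\iint|\eta_r*F||\nabla(vZ)|\le C\cR$, by \eqref{vY} and $|F|\le CU$. For the second, we use the Cauchy--Schwarz inequality with the kernel $|x-y||\nabla\eta_r(x-y)|$, together with
\[
\frac{|v(y)-v(x)|^2}{|x-y|^2}\le C\int_0^1e(x+\tau(y-x))\,\mathrm d\tau\,.
\]
Its contribution is at most $C\|U^2\|_*^{1/2}X^{1/2}$. Thus the third term in \eqref{key} is $O(\cR)$.

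\medskip
\noindent\textsl{Step 3: the case $r=0$.} Let $N:=Y\cdot\nabla Y-Y\dv Y$. Then
\[
\tfrac12\nabla Z=N+O\big(|Y|(|\dv Y|+|\curl Y|)\big)\,,\qquad\dv N=|\nabla Y|^2-\tfrac12|\curl Y|^2-|\dv Y|^2 .
\]
By \eqref{H2}, it follows that $-\iint\nabla v^2\cdot\nabla Z\ge-CD-C\sqrt{XD}$. Hence \eqref{key} gives $X_0\le C\cR$.

\medskip
\noindent\textsl{Step 4: the case $r>0$.} At a time at which $v\not\equiv0$, the function $G:=\eta_r*v^2$ is positive and $r^2\Delta G=G-v^2$. Therefore $(1-v^2/G)\Delta G\ge0$, and Picone's inequality gives
\[
\int_\Omega Z\Delta G\ge\int_\Omega|vY|^2\frac{\Delta G}G\ge-\int_\Omega|\nabla(vY)|^2 .
\]
We infer from \eqref{key}, \eqref{vY}, and Step~3 that $\iint(\eta_r*e)Z\le C\cR$ for all $r\in(0,1]$.

\medskip
\noindent\textsl{Step 5: time shifts.} Take $\varphi\in C_c^\infty(B_2)$ with $\varphi\ge\mathbf 1_{B_1}$, and set $\varphi_r:=r^{-d}\varphi(\cdot/r)\le C\eta_r$. For $s\le r^2\le1$, let $\psi(t):=\int_{t-s}^t\varphi_r*e$. By \eqref{Mor}, $\psi\le C$ and $|\nabla\psi|^2\le Cr^2\langle e\rangle_{2r}^2\le C\langle e\rangle_{2r}$. Since $|b|\le CU$, \eqref{mult} and Step~4 give
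\[
\iint Z(t)\,\varphi_r*e(t-s)\le\iint Z(t)\,\varphi_r*e(t)+C\cR\le C\cR\,.
\]
Radii larger than one contribute at most $CD$ to $X$. This proves \eqref{goal}.\qed

\section{Stability in $H^{-1}$}\label{sS}

\begin{proof}[Proof of Theorem~\ref{T2}]
By iteration, it suffices to treat a small time $T$. A hat denotes the difference of two quantities associated with $u_1$ and $u_2$, and a bar denotes their mean. Set
\[
\eps:=\sup_{t\le T}\|\nabla\Delta^{-1}\hat u(t)\|_2^2\,,\qquad\eps_0:=\|\nabla\Delta^{-1}\hat u(0)\|_2^2\,.
\]
We must show that $\eps\le C\eps_0$. Since $\sqrt\eps\le\sqrt{\eps_0}+CT^{\alpha/2}$, we may assume that $\eps$ is positive and small. By interpolation with the H\"older bound,
\begin{equation}\label{int}
\|\hat u\|_\infty\le C\eps^{\alpha/(d+4)}.
\end{equation}

\noindent\textsl{Step 1: a common drift.} Choose a smooth function $\chi=\chi(x)\in[0,1]$ with $|\nabla\chi|\le C$, equal to one on $\{g_1(0)\le1/(8K)\}$ and supported in $\{g_1(0)\le1/(4K)\}$. For both solutions, $f_i\ge1/(2K)$ on the support of $\chi$, and $g_i\ge c$ where $\chi\ne1$.

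The system is invariant under the exchange of $(f,\beta)$ and $(g,\gamma)$. A tilde denotes the objects obtained by this exchange. The functions $\chi$ and $\tilde\chi$ have disjoint supports. We set
\[
\bb:=\tfrac12\chi^2(b_1^\eps+b_2^\eps)+\tfrac12\tilde\chi^2(\tilde b_1^\eps+\tilde b_2^\eps)\,,\qquad\cU:=\sqrt k+\chi(U_1+U_2)+\tilde\chi(\tilde U_1+\tilde U_2)\,.
\]
Proposition~\ref{PH} and Lemma~\ref{LS} show that $|\nabla u_i|^2+|\bb|^2+|\nabla\bb|\le C\cU^2$ everywhere. On the support of $\chi$, using also \eqref{int},
\begin{equation}\label{mis}
|\bar b-\bb|^2\le C(\bar g+\eps)\cU^2,\qquad\bar g+\eps\le C(g_i+\eps)^\nu,\qquad|b_i-\bb|^2\le C(g_i+\eps)^\nu\cU^2 .
\end{equation}

\noindent\textsl{Step 2: a vector potential.} The difference of the fluxes is $\nabla(\bar M\hat u)+(\beta,-\gamma)\Lambda$, where
\[
\bar M\hat u=(\bar f\hat p,\bar g\hat q)\,,\qquad\Lambda:=\hat f\nabla\bar g-\hat g\nabla\bar f=\hat p\nabla\bar g-\hat g\nabla\bar p\,.
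\]
We claim that there is a pair of vector fields $J=(J_f,J_g)\in\cW$ with $\dv J=\hat u$, $J(0)=\nabla\Delta^{-1}\hat u(0)$, and
\begin{equation}\label{J}
\partial_tJ=\Dv\Sigma+(\beta,-\gamma)\Lambda+\Dv(J\otimes\bb-\bb\otimes J)\,,\qquad\Sigma:=(\bar M\hat u)\,\mathrm{Id}+(\bar M+\eps)\curl J\,.
\end{equation}
Indeed, the divergence of an antisymmetric tensor is solenoidal. Thus \eqref{J} is a linear equation for $J-\nabla\Delta^{-1}\hat u$ in the space of solenoidal fields, with a source in $L_2((0,T),H^{-1})$. For the scalar product defined by $S$, it satisfies G\aa rding's inequality, by \eqref{SM}, \eqref{dc}, and the boundedness of $\bb$. Lions' theorem then provides $J$. Expanding the last term in \eqref{J}, we obtain
\begin{equation}\label{J2}
\partial_tJ-\bb\cdot\nabla J=\Dv\Sigma+G+O(\cU^2|J|)\,,\qquad G:=(\beta,-\gamma)\Lambda-\hat u\,\bb\,.
\end{equation}
We write $J_p:=J_f+\beta J_g$ and $J_q:=\gamma J_f+J_g$, and likewise for $G$. Define
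\begin{align*}
\dd&:=\bar f(\hat p^2+|\curl J_p|^2)+\bar g(\hat q^2+|\curl J_q|^2)+\eps|\curl J|^2,\\
\hh&:=\dd+\cU^2|J|^2+\eps|\nabla J|^2+|\nabla(\chi J_p)|^2+|\nabla(\tilde\chi J_q)|^2,
\end{align*}
and $\mathcal D:=\sup_t\|J\|_2^2+\iint\hh$. Then $\eps\le\mathcal D<\infty$, by Proposition~\ref{PH}~(a). On the support of $\chi$,
\begin{equation}\label{dchi}
\hat p^2+|\curl J_p|^2+\bar g(\hat g^2+|\curl J_g|^2)\le C\dd\,.
\end{equation}
Together with its counterpart for $\tilde\chi$ and \eqref{dc}, this gives
\begin{equation}\label{hd}
\int_\Omega\hh\le C\int_\Omega(\dd+\cU^2|J|^2)+C\eps\,.
\end{equation}
On the support of $\chi$, \eqref{mis} and \eqref{dchi} also imply that
\begin{equation}\label{G}
G_g=-\gamma\hat p\nabla\bar g+\hat g(\bar b-\bb)=O(\cU\sqrt\hh)\,,\qquad G_p=\frac{\beta(\gamma-1)}\gamma\,\hat g\,\bb+O(\cU\sqrt\hh)\,.
\end{equation}

\noindent\textsl{Step 3: the energy estimate.} Testing \eqref{J2} with $SJ$ and using \eqref{SM}, we find
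\[
\frac12\frac{\mathrm d}{\mathrm dt}\int_\Omega SJ\cdot J+c\int_\Omega\dd\le C\int_\Omega\cU^2|J|^2+\int_\Omega SG\cdot J\,.
\]
We split the last integral with the weights $\chi^2$, $\tilde\chi^2$, and $1-\chi^2-\tilde\chi^2$. Where the third weight is non-zero, $|\hat u|^2\le C\dd$, and so $G=O(\cU\sqrt\hh)$. For the first weight we use $SG\cdot J=\gamma G_p\cdot J_p+\beta\kappa G_g\cdot J_g$, \eqref{G}, and
\[
\Big|\int_\Omega\chi^2\hat g\,\bb\cdot J_p\Big|=\Big|\int_\Omega J_g\cdot\nabla(\chi^2\bb\cdot J_p)\Big|\le C\int_\Omega\cU|J|\sqrt\hh\,.
\]
The second weight is treated symmetrically. Hence $\int_\Omega SG\cdot J\le C\int_\Omega\cU|J|\sqrt\hh$. With \eqref{hd} and Young's inequality, we conclude that
\begin{equation}\label{en}
\mathcal D\le C\eps_0+CT\eps+C\iint\cU^2|J|^2 .
\end{equation}

\noindent\textsl{Step 4: application of the Hardy inequality.} Let first $Y=\chi J_g$ and $Z=|Y|^2$. On the support of $\chi$, we have $|\Sigma_g|^2\le C(\bar g+\eps)\dd$ and, by \eqref{dchi},
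\[
\Sigma_g:\nabla J_g=\bar g\hat q\hat g+\tfrac12(\bar g\curl J_q+\eps\curl J_g):\curl J_g=O(\dd)\,.
\]
It thus follows from \eqref{J2} and \eqref{G} that
\[
\partial_tZ=\dv\big(\bb Z+2\chi^2\Sigma_g^\top J_g\big)+O(\hh)\,.
\]
By \eqref{mis} and \eqref{dchi}, the conditions \eqref{H1} and \eqref{H2} hold for both $u_1$ and $u_2$, with $C\hh$ in place of $\hh$.

Let next $Y=\chi J_p$. Since $\hat g\,\bb=\Dv(\bb\otimes J_g)-J_g\cdot\nabla\bb$, we infer from \eqref{J2} and \eqref{G} that $\partial_tJ_p=\Dv O(\sqrt\hh)+O(\cU\sqrt\hh)$ where $\chi>0$. Thus \eqref{H1} and \eqref{H2} hold again, this time with $1$ in place of $\eps$.

Proposition~\ref{PH}~(c) now gives $\iint\chi^2U_i^2|J|^2\le CT^c\mathcal D$, and the same holds with tildes. As $\int_0^Tk\le CT^c$, \eqref{en} becomes $\mathcal D\le C\eps_0+CT^c\mathcal D$. For small $T$, we obtain $\eps\le\mathcal D\le C\eps_0$.
\end{proof}

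\section{H\"older estimates before dry-out}\label{sR}

In order to apply Theorem~\ref{T2} to arbitrary bounded weak solutions, we need the following auxiliary result.

\begin{proposition}\label{PR}
Given $K$ and $\alpha$, there are $T_0>0$, $K'$, and $\alpha'=\alpha'(d,\alpha)$ with the following property. Let $u$ be a bounded weak solution on $[0,T]$ with $u^{in}\in\mathcal I(K,\alpha)$ and $f+g\le K$. Assume that $T\le T_0$, or that $f+g\ge1/K$ a.e. Then $u\in\mathcal S(K',\alpha',T)$ and
\begin{equation}\label{sup}
\|p(t)\|_\infty\le\|q(0)\|_\infty/\gamma\,,\qquad t\in[0,T]\,.
\end{equation}
\end{proposition}

\subsection{Solutions close to a non-zero constant}

Let $\alpha_0=\alpha_0(d)$ be the exponent of Lemma~\ref{A1}. We measure oscillations in the weak norm
\[
\osc(y;B_r):=\sup\Big\{\Big|\fint_{B_r}y\psi\Big|\ :\ \psi\in C_c^1(B_r),\ \int\psi=0,\ r\|\nabla\psi\|_\infty\le1\Big\}.
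\]
For a solution defined near the origin of space-time, we set
\[
\mathcal E(r):=\sup_{-r^{2-\alpha_0}\le t\le0}\osc(u(t);B_r)+\int_{-r^{2-\alpha_0}}^0\fint_{B_r}|\nabla u|^2 .
\]
We fix $\varphi\in C_c^\infty(B_2)$, positive on $\bar B_1$, with $\int\varphi^2=1$.

\begin{lemma}\label{Lstep}
There is $N$, depending only on $d,\beta,\gamma,K$, with the following property. Let $r\le N^{-2}$ be dyadic. If $\mathcal E(\rho)\le\rho^{\alpha_0}$ for all dyadic $\rho\in[2r,Nr]$ and $\int\varphi^2(x)(f+g)(0,rx)\,\mathrm dx\ge1/(2K)$, then $\mathcal E(r)\le r^{\alpha_0}$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $N\to\infty$. We omit its index and pass freely to subsequences. Put $\omega:=r^{\alpha_0}\to0$, and rescale parabolically so that $r=1$. For each fixed dyadic $\rho\ge2$ we eventually have
\begin{equation}\label{hyp}
\sup_{I_\rho}\osc(u;B_\rho)+\int_{I_\rho}\fint_{B_\rho}|\nabla u|^2\le\omega\rho^{\alpha_0},\qquad I_\rho:=[-\rho^{2-\alpha_0}/\omega,0]\,.
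\end{equation}
We reach a contradiction by showing that the left-hand side is $o(\omega)$ for $\rho=1$.

In this proof $\bar u(t):=\int\varphi^2u(t)$. With $s_0:=2+1/d$, Rellich's theorem gives, for every $\delta>0$,
\begin{equation}\label{Ehr}
\|y-\bar y\|_{L_{s_0}(B_\rho)}\le\delta\|\nabla y\|_{L_2(B_\rho)}+C_{\delta,\rho}\osc(y;B_\rho)\,.
\end{equation}
Writing $g\nabla q=\bar g\nabla q+(g-\bar g)\nabla q$, we find on $I_\rho$
\begin{equation}\label{ode}
|\bar g'|\le C_\rho\,\omega\bar g+C\|\nabla u\|_{L_2(B_2)}^2\,,
\end{equation}
and likewise for $\bar f$. Thus $\bar f+\omega$ and $\bar g+\omega$ vary on $I_\rho$ by at most a factor $C_\rho$.

\medskip
\noindent\textsl{Step 1: fast components.} Fix $L\ge2$ and times $t_1\in I_L$, and put $u^*:=\bar u(t_1)$. Let $\ell$ be a unit left eigenvector of $M(u^*)$ whose eigenvalue $\lambda$ satisfies $\lambda/\omega\to\infty$. We claim that $y:=\ell\cdot u$ satisfies $\osc(y(t_1);B_L)=o(\omega)$.

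We have
\[
\partial_ty=\lambda\Delta y+\dv F\,,\qquad F:=\ell_1(f-f^*)\nabla p+\ell_2(g-g^*)\nabla q\,.
\]
Fix $\rho\gg L$ and let $I:=(t_1-\rho^2/\lambda,t_1)$, which eventually lies in $I_\rho$. Since $\kappa>0$, the identity $\ell M(u^*)=\lambda\ell$ implies $|\ell_1|f^*+|\ell_2|g^*\le C\lambda$. By \eqref{ode}, we then have $|\ell_1||\bar f-f^*|+|\ell_2||\bar g-g^*|\le C_\rho\omega$ on $I$. Therefore, by \eqref{hyp} and \eqref{Ehr},
\[
\|F\|_{L_1(I\times B_\rho)}\le C_\rho\sqrt\omega\,\big(\delta\sqrt\omega+C_{\delta,\rho}\,\omega\lambda^{-1/2}\big)\,.
\]
As $\delta$ is arbitrary, this norm is $o(\omega)$.

Write a test function for $\osc(\cdot;B_L)$ as $\dv\Psi$, with $\Psi$ bounded by $C_L$ and supported in $B_L$. We test the equation for $y$ with $\psi:=\dv(\eta\,e^{\tau\Delta}\Psi)$, where $\tau:=\lambda(t_1-t)$ and $\eta$ is a cut-off function for $[0,\rho^2)\times B_\rho$, equal to one on $[0,\rho^2/4]\times B_{\rho/2}$. Then $|\nabla\psi|\le C_L$. The function $(\partial_\tau-\Delta)\psi$ has zero mean in space, and its gradient is at most $C_L\rho^{-d-4}$. Hence $\osc(y(t_1);B_L)\le C_L\rho^{\alpha_0-1}\omega+o(\omega)$. The claim follows because $\rho$ is arbitrary.

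\medskip
\noindent\textsl{Step 2: the slow component.} We show that, for every $L$,
\begin{equation}\label{weak}
\sup_{I_L}\osc(u;B_L)=o(\omega)\,.
\end{equation}
If $\min\{\bar f,\bar g\}(0)/\omega\to\infty$, then Step~1 applies to both eigenvectors. Otherwise we may assume that $\bar g=O(\omega)$ on each $I_L$. The left eigenvector for $\lambda_+$ is then parallel to $(1,\beta)+o(1)$, so Step~1 gives \eqref{weak} for $p$.

In the time variable $s=\omega t$, the functions $G:=g/\omega$ and $P:=(p-\bar p)/\omega$ solve
\[
\partial_sG=\dv(\kappa G\nabla G+\gamma G\nabla P)\,.
\]
By \eqref{hyp} and \eqref{Ehr}, $\nabla P\rightharpoonup0$ locally in $L_2$. The non-negative function $G$ is locally bounded in $L_\infty(L_1)\cap L_2(H^1)$, and hence converges locally in $L_2$, by the Aubin--Lions lemma. The flux thus converges weakly in $L_1$. Consequently $G(s)$ converges weakly as a measure, locally uniformly in $s\le0$. The limit solves the porous medium equation. By \eqref{hyp}, its averages on $B_\rho$ at $s=0$ are $O(\rho^{\alpha_0})$. It is constant by Lemma~\ref{A1}, which proves \eqref{weak}.

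\medskip
\noindent\textsl{Step 3: the gradient.} Fix $\delta\in(0,1/2)$. We use \eqref{ent} with the time-dependent state $u^*(t):=\bar u(t)+\delta\omega(1,1)$ and the test function $\eta(t)\varphi^2(x)$. Here $\eta$ equals one on $I_1$, vanishes at the left end of $I_2$, and $|\eta'|\le C\omega$.

The time dependence of $g^*$ produces a multiple of $\delta\omega\int\eta\,(\ln g^*)'$. After an integration by parts, this is $O(\delta|\ln\delta|\omega)$, because $\ln g^*$ oscillates by at most $C|\ln\delta|$ on $I_2$. Next, $\int_{B_2}g\le Cg^*$ eventually, by \eqref{weak}. Hence \eqref{hin} with $2\tau=1-2/s_0$ and H\"older's inequality give
\[
\int_{B_2}\Big(\omega h(g|g^*)+g^2\ln^2\frac g{g^*}\Big)\le\frac C\delta\|g-g^*\|^2_{L_{s_0}(B_2)}\,.
\]
By \eqref{Ehr} and \eqref{weak}, the integral of the right-hand side over $I_2$ is at most $C\delta\omega+o(\omega)$. The same holds for $f$. We conclude that $\int_{I_1}\int_{B_1}|\nabla u|^2\le C\delta|\ln\delta|\omega+o(\omega)$ for every $\delta$, which is the desired contradiction.
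\end{proof}

\begin{lemma}\label{Leps}
There is $\eps_1>0$ with the following property. Let $u$ be a bounded weak solution in $Q_1$ with $f+g\le K$. Assume that $\fint_{Q_1}|u-u^*|^2\le\eps_1$ for some $u^*\in[0,K]^2$ with $f^*+g^*\ge1/K$. Then $\|u\|_{C^{\alpha_0/2}(Q_{1/4})}\le C$.
\end{lemma}

\begin{proof}
Using \eqref{ent} with the state $u^*+\delta(1,1)$ and $\delta$ small, we see that $\int_{Q_{3/4}}|\nabla u|^2\to0$ as $\eps_1\to0$. By the equation, $u(t)-u^*$ is then small in the weak sense, uniformly in time.

Fix a small dyadic $r_0$, and then take $\eps_1$ small. With any point of $Q_{1/2}$ as the origin, we have $\mathcal E(\rho)\le\rho^{\alpha_0}$ for $\rho\in[r_0,Nr_0]$, and the weighted mean of $f+g$ at scale $r_0$ is at least $3/(4K)$. The means at scales $r$ and $2r$ differ by at most $C\mathcal E(4r)$. If $r_0$ is small enough, Lemma~\ref{Lstep} therefore applies inductively to all dyadic $r<r_0$. In particular, $\int_{Q_r}|\nabla u|^2\le Cr^{d+\alpha_0}$. Poincar\'e's inequality and the equation give $\langle|u-\langle u\rangle_r|^2\rangle_r\le Cr^{\alpha_0}$, and Campanato's criterion completes the proof.
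\end{proof}

\subsection{Proof of Proposition~\ref{PR}}

\textsl{Short times.} Fix $x_0$, put $u^*:=u^{in}(x_0)$, and test \eqref{tfm} on $\R^d$ with $S(u-u^*)e^{-|x-x_0|/r}$. By \eqref{SM} and Gronwall's lemma, $\langle|u-u^*|^2\rangle_r(r^2,x_0)\le Cr^{2\alpha}$. For $t\le T_0$ with $T_0$ small, Lemma~\ref{Leps} therefore gives $[u]_{\alpha_0/2}\le Ct^{-\alpha_0/4}$ in $Q_{\sqrt t/4}(t,x_0)$. By interpolation, $|u(t,x_0)-u^{in}(x_0)|\le Ct^{c_1}$ with $c_1=c_1(d,\alpha)$.

Consider two points, the later of which is at time $t$. We use the first bound if their distance is less than $t$, and the second otherwise. This gives the H\"older estimate on $[0,T_0]$. Decreasing $T_0$, we also get $f+g\ge1/(2K)$ there.

\medskip
\noindent\textsl{A Riemann invariant.} After enlarging $K$, we may now assume that $1/K\le f+g\le K$. The left eigenvector $(1,s)$ of $M(u)$ for $\lambda_+$ is determined by
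\[
\frac gf=\frac{1-\beta/s}{1-\gamma s}\,,\qquad s\in[\beta,1/\gamma]\,.
\]
Thus $s$ is a smooth function of $\theta:=g/(f+g)\in[0,1]$ with positive derivative. The form $(\mathrm df+s\,\mathrm dg)/(f+sg)$ is closed. It equals $\mathrm d\ln w$, where $w$ is homogeneous of degree one and $w(1,0)=1$. Following a level curve of $w$, we see that $p\le w\le q/\gamma$. Furthermore,
\[
Dw\,M=\lambda_+Dw\,,\qquad D^2w=\mathsf k\,D\theta\otimes D\theta\,,\qquad D\theta\,M=\lambda_-D\theta+O(fg)\,Dw\,.
\]
The second identity follows from homogeneity, and $\mathsf k>0$ because $s$ increases with $\theta$. The last coefficient is found by evaluating the third identity on the vector $u$. For a large constant $n$, we deduce that
\begin{equation}\label{sub}
\partial_te^{nw}-\dv(\lambda_+\nabla e^{nw})=-\mathcal Q\,,\qquad\mathcal Q\ge c\big(|\nabla w|^2+\theta(1-\theta)|\nabla\theta|^2\big)\,.
\end{equation}
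The maximum principle gives \eqref{sup}.

\medskip
\noindent\textsl{Later times.} Fix $(t_0,x_0)$ with $t_0\ge T_0$. Testing \eqref{sub} with the adjoint fundamental solution $\Gamma$ with pole $(t_0,x_0)$ gives $\int_0^{t_0}\int_\Omega\Gamma\mathcal Q\le C$. For small $\delta>0$, let $r_j:=\delta^j\sqrt{T_0}$ and $A_j:=(t_0-r_j^2,t_0-r_{j+1}^2)\times B_{r_j}(x_0)$. These sets are disjoint, and $\Gamma\ge c_\delta r_j^{-d}$ on $A_j$ by Aronson's Gaussian lower bound \cite{Ar}. Given $m$, there is therefore $j\le m$ with $r_j^{-d}\int_{A_j}\mathcal Q\le C_\delta/m$.

Now $\mathcal Q$ controls the squared gradient of $(w,3\theta^2-2\theta^3)$, of which $u$ is a continuous function. It also controls the squared flux $|M(u)\nabla u|^2$. Hence, by Poincar\'e's inequality and the equation, the mean square oscillation of $u$ on $A_j$ tends to zero as $m\to\infty$. The rest of $Q_{r_j}(t_0,x_0)$ has relative measure $\delta^2$. Choosing first $\delta$ and then $m$, we can apply Lemma~\ref{Leps} in $Q_{r_j}(t_0,x_0)$. Since $r_j\ge r_m$, the proof is complete.\qed

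\section{Proof of Theorem~\ref{T1}}\label{sP}

A second application of the Hardy inequality excludes the rupture of a single layer.

\begin{lemma}\label{Lpos}
If $u\in\mathcal S(K,\alpha,T)$ and $g(0)>0$ in $\Omega$, then $g>0$ in $[0,T]\times\Omega$.
\end{lemma}

\begin{proof}
Fix $n>d/\alpha$. By H\"older continuity, a bound on $\int_\Omega g^{-n}$ gives a positive lower bound on $g$. It therefore suffices to prove that $\sup_t\int_\Omega g^{-n}\le C\int_\Omega g(0)^{-n}$ whenever $T\le c$ and $g>0$ on $[0,T]\times\Omega$. After a small shift in time, we may assume that $u$ is smooth where $f>0$.

Let $\chi$ be as in section~\ref{sS}. Set $Z:=\chi^2z^{-n}/a$ and $Y:=\sqrt Z\,(1,0,\dots,0)$. On the support of $\nabla\chi$ we have $g\ge c$ and $|\nabla u|\le Ck$. Hence \eqref{Z2} with $\Phi=z^{-n}$ gives
\[
\partial_tZ+\kappa n(n+1)\frac{gZ}{z^2}|\nabla z|^2=\dv\big(bZ+O(Z|\nabla z|+gZ|\nabla u|)\big)+O(U^2Z+k)\,.
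\]
Thus \eqref{H1} and \eqref{H2} hold with $\eps:=\min\{1,\min g\}$ and $\hh:=C(Z|\nabla z|^2/g+U^2Z+k)$. Integrating the identity and using Proposition~\ref{PH}~(c), we obtain
\[
D\le C+C\int_\Omega Z(0)+C\iint U^2Z\le C+C\int_\Omega Z(0)+CT^cD\,.
\]
Since $g\ge c$ where $\chi\ne1$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We approximate $u^{in}$ by smooth data with positive components in a fixed class $\mathcal I(K,\alpha)$, where $K$ is so large that \eqref{sup} implies $f+g\le K/2$. These data generate local classical solutions \cite{Am}. Proposition~\ref{PR} and a continuity argument show that the solutions satisfy $f+g\le K/2$ and belong to $\mathcal S(K',\alpha',T)$ for every $T\le T_0$ in their interval of existence. By the proof of Lemma~\ref{Lpos} and by Lemma~\ref{LS}, both components stay bounded away from zero and all derivatives stay bounded. The solutions therefore exist on $[0,T_0]$. They are compact in $C([0,T_0]\times\Omega)$ and, by \eqref{ent}, bounded in $L_2((0,T_0),H^1)$. A subsequence converges to a solution $u\in\mathcal S(K',\alpha',T_0)$.

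We extend $u$ to a maximal interval $[0,T^*)$ on which it is locally H\"older continuous with $f+g>0$. It is uniformly bounded by \eqref{sup}. If $T^*<\infty$ and $f+g$ stays bounded away from zero, then Proposition~\ref{PR} shows that $u$ is H\"older continuous up to $T^*$. It can then be continued, contradicting maximality. This proves (p1).

Let $u_2$ be another bounded weak solution on $[0,T]$, $T<T^*$, and let $[0,t_1]$ be the largest interval on which $u_2=u$. Assume that $t_1<T$. By the short time case of Proposition~\ref{PR}, with initial condition $u(t_1)$, both solutions belong to a common class $\mathcal S$ on some interval $[t_1,t_2]$ with $t_2>t_1$. They coincide there by Theorem~\ref{T2}, a contradiction. This proves (p2). Finally, (p3) follows from Lemmas~\ref{Lpos} and~\ref{LS}.
\end{proof}

\section{Global well-posedness for a small density contrast}\label{sG}

\begin{proof}[Proof of Theorem~\ref{T3}]
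By symmetry, let $\gamma=1$ and $\beta=1-\kappa\ge1/2$. In this proof, constants do not depend on $\kappa$. By \eqref{sup}, $u$ is uniformly bounded. Let $m:=\min p(0)\ge1/(2K)$, and let $T<T^*$ be such that $p\ge m/2$ on $[0,T]$. Fix a positive exponent $\alpha_1<\min\{\alpha,\alpha',\alpha_0\}$. The quantity
\[
N:=\sup_{t\le T}\big([p(t)]_{\alpha_1}+\kappa[g(t)]_{\alpha_1}\big)
\]
is finite by Proposition~\ref{PR}. We claim that $N\le C$ for small $\kappa$.

The claim implies the theorem. Indeed, with $E:=(p^2+\beta\kappa g^2)/2$ and $\theta:=\beta g/p\in[0,1]$, the system reads
\begin{equation}\label{sw}
\partial_tp=\Delta E\,,\qquad\partial_t(p\theta)=\dv\big(\theta\nabla E+\kappa p\,\theta(1-\theta)\nabla g\big)\,.
\end{equation}
Testing the first equation with $(m-p)_+$ and using \eqref{ent}, we get $\|(m-p(t))_+\|_2^2\le C\kappa^2\iint|\nabla g|^2\le C\kappa$. Together with $N\le C$, this gives $p\ge3m/4$ on $[0,T]$ for small $\kappa$. By continuity, this bound holds on $[0,T^*)$, and so $T^*=\infty$.

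Suppose that the claim fails along a sequence with $\kappa\to0$ and $N\to\infty$. Choose a time and two points, at distance $r\to0$, at which the H\"older quotient of $p$ or of $\kappa g$ is at least $N/4$. We move one of the points to the origin of space-time and rescale parabolically so that $r=1$. Define $\omega$ by $\kappa\omega:=Nr^{\alpha_1}\le C$. The functions
\[
P:=\frac{p-p(t,0)}{\kappa\omega}\,,\qquad G:=\frac{g-g(t,0)}\omega\,,\qquad\Pi:=\frac{E-E(t,0)}{\kappa\omega}
\]
have bounded $C^{\alpha_1}$-seminorms in space, and $\sup_{B_1}(|P|+|G|)(0)\ge1/4$. Since $\alpha_1<\alpha$, they tend to zero locally uniformly at the initial time. If the initial time stays finite in one of the limits below, we may thus extend the limit to earlier times by a constant. By the first equation in \eqref{sw}, $p/(\kappa\omega)$ has a bounded H\"older seminorm in time as well.

It suffices to show that $G\to0$ locally uniformly. For then $(p-p(0,0))/(\kappa\omega)$ converges to an ancient solution of $\partial_ty=\Delta(p_0y+\tau y^2/2)$, where $p_0:=\lim p(0,0)$ and $\tau:=\lim\kappa\omega$. If $\tau=0$, it is a caloric function of sublinear growth. If $\tau>0$, it is a bounded solution of a uniformly parabolic equation. In both cases it is constant, so $P\to0$ too, a contradiction.

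If $\omega\to\infty$, then $G\to0$ trivially. Let thus $\omega$ be bounded, and set
\[
\theta_0:=\theta(0,0)\,,\qquad\ell:=\omega+\theta_0(1-\theta_0)\,,\qquad\Theta:=(\theta-\theta_0)/\omega\,,\qquad s:=\kappa\ell t\,.
\]
Then $[\Theta(s)]_{\alpha_1}\le C$, $\beta\nabla G=p\nabla\Theta+\kappa\theta\nabla P$, and
\begin{equation}\label{slow}
\partial_sp=\frac\omega\ell\Delta\Pi\,,\qquad\partial_s(p\Theta)=\dv\Big(\frac\omega\ell\,\Theta\nabla\Pi+p\,\frac{\theta(1-\theta)}\ell\nabla G\Big).
\end{equation}

We first check that $\nabla G$ and $\nabla P$ are locally bounded in $L_2(\mathrm ds\,\mathrm dx)$ on any bounded interval on which $\Theta(s,0)$ is bounded. Choose $\theta^*$ with $|\theta^*-\theta_0|\le\omega$ and $\theta^*(1-\theta^*)\ge c\ell$, and let $H:=h(\theta|\theta^*)+h(1-\theta|1-\theta^*)$. By \eqref{hin}, we have locally $H\le C\omega^2/\ell$ and $\theta(1-\theta)|H'|\le C\omega$. Hence \eqref{sw} gives
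\[
\partial_s\big(\ell pH/\omega^2\big)+\beta|\nabla G|^2=\dv O(|\nabla P|+|\nabla G|)+\kappa\theta\,\nabla P\cdot\nabla G\,.
\]
For a cut-off function $\varphi(x)$, the energy inequality for $\partial_tp=\Delta E$, summed over unit intervals in $t$, gives $\int\varphi^2|\nabla P|^2\,\mathrm ds\,\mathrm dx\le C+C\int\varphi^2|\nabla G|^2\,\mathrm ds\,\mathrm dx$. Testing the previous identity with $\varphi^2$ yields the asserted bounds.

These bounds, the second equation in \eqref{slow}, and a continuity argument provide constants $C_0$ and $c_0$ such that $|\Theta(s,0)|\le C_0$ for $-c_0\le s\le0$. The argument can be restarted at any time, with the value of $\ell$ at that time. After $j$ steps, that value has grown by at most the factor $1+jC_0$. Since the harmonic series diverges, $\Theta$ is locally bounded for all $s\le0$.

Next, $\Delta\nabla\Pi=\kappa\ell\,\partial_s\nabla P\to0$ in distributions. As $\Pi$ grows sublinearly, $\nabla\Pi\rightharpoonup0$ locally in $L_2$. By \eqref{slow}, $p\to p_0$ and $\Theta$ converges, both locally uniformly. The limit is an ancient solution of
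\[
\partial_s\Theta=p_0\dv(\mathsf A(\Theta)\nabla\Theta)\,,\qquad\mathsf A(\Theta):=\lim\,(\theta_0+\omega\Theta)(1-\theta_0-\omega\Theta)/\ell\,.
\]
If $\omega\to0$, this is the heat equation or, after an affine change of unknown, the porous medium equation. The limit is then constant, in the latter case by Lemma~\ref{A1}. Otherwise, $\theta$ converges to a bounded ancient solution of $\partial_s\theta=c\Delta(3\theta^2-2\theta^3)$. By \cite{DV}, weak solutions of this equation with values in $[0,1]$ have a universal interior modulus of continuity, so ancient ones are constant by scaling. In all cases $G\to0$ locally uniformly, and the proof is complete.
\end{proof}

\appendix
\section{Two auxiliary lemmas}

\begin{lemma}\label{A1}
There is $\alpha_0=\alpha_0(d)\in(0,1)$ with the following property. Let $G\in L_{2,loc}((-\infty,0)\times\R^d)$ be a non-negative distributional solution of $\partial_sG=c\Delta G^2$, $c>0$. If $\limsup_{s\to0}\fint_{B_\rho}G(s)\le C\rho^{\alpha_0}$ for all $\rho\ge1$, then $G$ is constant.
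\end{lemma}

\begin{proof}
We use three known facts. Such solutions are continuous \cite{DK}. Non-negative solutions on $(s_1,0)\times\R^d$ satisfy the Aronson--B\'enilan inequality $\Delta G\ge-C/(s-s_1)$. Bounded solutions satisfy interior H\"older estimates with an exponent $2\alpha_0$ depending only on $d$. For the last two facts, see \cite[Chapters~7, 9, and~13]{Va}.

Letting $s_1\to-\infty$, we see that $G$ is subharmonic in space, and hence non-decreasing in time. Therefore $G\le C(1+|x|)^{\alpha_0}$. The solutions $\rho^{-\alpha_0}G(\rho^{2-\alpha_0}s,\rho x)$ are thus uniformly bounded in $Q_1$. By the H\"older estimate, the oscillation of $G(s)$ on any fixed ball is $O(\rho^{-\alpha_0})$, and we let $\rho\to\infty$.
\end{proof}

\begin{lemma}\label{A2}
Let $T\le1$, and let $W\ge0$ satisfy $\int_{Q_r}W\le r^{d+\alpha/2}$ for all cylinders of radius $r\le1$. Let $Y\in\cW$, and assume that $Z:=|Y|^2$ satisfies $\partial_tZ=\dv\Xi+\mathfrak r$ with $|\Xi|^2+|\nabla Z|^2\le Z\hh$ and $|\mathfrak r|\le\hh$. Then
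\[
\|W\|_*\le C\Big(\sup_t\int_\Omega Z+\iint\hh\Big).
\]
In particular, $\|W\|_*\le C_T\|Y\|_{\cW}^2$ for all $Y\in\cW$.
\end{lemma}

\begin{proof}
The assumption on $W$ is preserved by translations and averages. It is therefore enough to bound $\iint WZ$ for smooth $W$. Summing the heat kernel over dyadic cylinders, we see that the solution of $\partial_t\psi-\Delta\psi=cW$, $\psi(0)=0$, satisfies $0\le\psi\le1/2$ for a suitable $c>0$. Then
\[
(\partial_t-\Delta)(\psi-\psi^2/2)\ge cW/2+|\nabla\psi|^2 .
\]
We multiply by $Z$ and integrate by parts. The terms containing $\nabla\psi$ are at most $C\iint|\nabla\psi|\sqrt{Z\hh}$, and they are absorbed by Young's inequality. For the last assertion, write $\partial_tY=\Dv F_1+F_0$ with $F_0,F_1\in L_2$.
\end{proof}

\end{document}
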